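\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}

\title{A short proof of the bijection for essentially\\ 4-connected toroidal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonichon and L\'ev\^eque found a bijection between suitably rooted essentially 4-connected triangulations of the torus and a family of unicellular maps, and used it to count these triangulations. Their proof builds a balanced transversal structure by edge contraction and then studies the minimal element of a distributive lattice. We obtain that element directly from a distance function in the medial graph. The distances are well defined because a simple closed curve on a flat torus turns by $0$ or $\pm2\pi$. This gives short, self-contained proofs of the existence theorem, the bijection and the enumeration.
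\end{abstract}

\section{Introduction}

A \emph{toroidal map} is a finite graph drawn on the oriented torus so that every face is an open disk, taken up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. The map is a \emph{triangulation} if every face has three sides, and is \emph{unicellular} if it has a single face. Paths and cycles do not repeat vertices, while walks may. We write $G^*$ for the dual of a map $G$, and $G^\infty$ for its lift to the plane. We call $G$ \emph{essentially 4-connected} if $G^\infty$ is simple and 4-connected.

A \emph{polygon} of $G$ or $G^\infty$ is an open disk that is a union of finitely many open faces, open edges and vertices. Its \emph{border} is the closed walk around it, and is not part of the polygon. A \emph{quadrangle} is a polygon whose border has length four. It is \emph{maximal} if no other quadrangle contains it, and \emph{empty} if it contains no vertex. Its \emph{spokes} are the half-edges that lie in it and start on its border.

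Transversal structures of plane triangulations go back to Kant and He~\cite{KH}, and Fusy~\cite{Fus} derived from them a bijection with ternary trees. On the torus, such bijections require an orientation with a global property, called being balanced, which first appeared for Schnyder woods~\cite{DGL,GKL}. Bonichon and L\'ev\^eque~\cite{BL} proved that every essentially 4-connected toroidal triangulation has a balanced transversal structure. Their main result is a bijection between these triangulations, rooted at a spoke of a maximal quadrangle, and certain unicellular maps, together with the enumeration that it yields.

Their existence proof is a case analysis of contractions and decontractions. The bijection relies on the lattice theory of~\cite{GKL} and on a study of leftmost walks, and the enumeration on Fusy's bijection and a diagonal extraction in two variables. Later work treats neighboring families. For $d$-angulations, Fusy and L\'ev\^eque~\cite{FL} replace contraction by a linear combination of unbalanced orientations. For essentially 3-connected maps, Bonichon, Fusy and L\'ev\^eque~\cite{BFL} start from the existence of balanced Schnyder orientations. Both papers then pass to a minimal orientation. We know of no other proof of the bijection of~\cite{BL}.

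Here we reprove the existence theorem, the bijection and the enumeration (Theorems~\ref{th:existence}, \ref{th:bijection} and~\ref{th:count}). The new point is that \emph{any} drawing on a flat torus provides balanced weights on the angles, although these may be negative or too large. One shortest-path computation corrects them and produces the required orientation at once. No contraction, lattice theory or planar bijection is needed. Besides elementary topology of surfaces, we use only Hopf's theorem on turning tangents, the cycle lemma and Lagrange inversion.

Several ingredients are borrowed. The balanced property, the unicellular maps, their closure and their division into squares and hexagons are those of~\cite{BL}, which builds on~\cite{Fus,DGL}. Describing orientations by potentials is classical~\cite{Pro}, and so is finding a feasible flow in a given homology class by shortest paths~\cite{CEN}. The geometric series in the final count follows~\cite{CMS,FL,BFL}.

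Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:char} describes all balanced weightings. The canonical orientation is constructed and studied in Section~\ref{sec:canonical}. We deduce the bijection in Section~\ref{sec:bijection} and the enumeration in Section~\ref{sec:count}.

\section{Weightings, balanced property and dual cycles}
\label{sec:prelim}

\subsection{Balanced 4-orientations and transversal structures}

Let $G$ be a toroidal triangulation. Half-edges are directed away from their vertex. For a half-edge $h$, let $c(h)$ be the angle that follows $h$ clockwise. It lies in the face on the right of $h$.

\begin{definition}[Balanced weighting, 4-orientation]
A \emph{weighting} gives an integer to each angle of $G$, with sum $4$ around every vertex and sum $2$ in every face. A cycle of $G$ is \emph{balanced} if its left and right angles have the same total weight. A weighting is \emph{balanced} if all non-contractible cycles are. A \emph{4-orientation} is a weighting with values in $\{0,1\}$.
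\end{definition}

These are the 4-orientations of the angle map in~\cite{BL}, where an angle of weight $1$ is drawn as an edge directed from the vertex to the face. Note that a weighting with all values at most $1$ is a 4-orientation, since three such integers with sum $2$ must be $1,1,0$.

A \emph{transversal structure} labels the half-edges by $\Z/4\Z$ so that the two halves of each edge differ by $2$, and the labels read counterclockwise around each vertex form non-empty blocks of $0$, $1$, $2$, $3$. Giving weight $1$ to the angles where the label changes, and $0$ to the others, yields a 4-orientation, because the sum in a face is $2$ modulo $4$. The structure is \emph{balanced} if this 4-orientation is.

The \emph{medial digraph} $D$ has the edges of $G$ as nodes and the angles of $G$ as arcs. Each angle is directed counterclockwise around its vertex, so $c(h)$ ends at the edge containing $h$. The digraph $D$ is a toroidal map whose faces correspond to the vertices and faces of $G$. Each of them is bounded by a directed closed walk, so $D$ is strongly connected.

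\subsection{Polygons in the universal cover}

By Euler's formula, a polygon of a triangulation with $m$ vertices and a border of length $k$ has
\begin{equation}\label{eq:euler}
2m+k-2 \quad\text{faces}.
\end{equation}

\begin{lemma}\label{lem:e4c}
A toroidal triangulation $G$ that has a 4-orientation is essentially 4-connected.
\end{lemma}

\begin{proof}
Lift the weights to $G^\infty$. Take a polygon that is not a face, with a border of length $k$. By~\eqref{eq:euler}, its angles along the border have total weight $2k-4$. A face with one side on the border contributes at least $1$ to this total, a face with two such sides contributes $2$, and no face has three. Hence $k\le 2k-4$, that is, $k\ge4$. So $G^\infty$ is simple and each of its 3-cycles bounds a face.

Suppose that deleting a set $Y$ of at most three vertices disconnects $G^\infty$. As the plane has one end, some component $X$ is finite. The edges separating the faces incident to $X$ from the other faces form a non-empty graph with even degrees and with all vertices in $Y$. This graph is a 3-cycle enclosing $X$, a contradiction.
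\end{proof}

\subsection{Dual cycles and rings}
\label{sec:rings}

From here to the end of Section~\ref{sec:canonical}, $G$ denotes an essentially 4-connected toroidal triangulation. It has no vertex of degree one, so the three sides of a face are distinct edges.

A \emph{dual cycle} $C$ is a cycle of $G^*$ with a direction of traversal. In each face that it visits, its \emph{pivot} is the angle between the side of entry and the side of exit. Let $L(C)$ and $R(C)$ be the sets of pivots on its left and on its right. The right end of the crossed edge can change only at a left pivot. In particular, if $L(C)=\emptyset$, then $C$ goes clockwise around a single vertex. We call $C$ \emph{counterclockwise} if it bounds a disk on its left, and a \emph{ring} if moreover $|L(C)|=4$.

\begin{lemma}\label{lem:ring}
Every counterclockwise dual cycle satisfies $|L(C)|\ge4$. If $C$ is a ring, the faces, edges and vertices that meet its closed disk form a non-empty quadrangle. Every non-empty quadrangle arises in this way from a unique ring.
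\end{lemma}

\begin{proof}
If $C$ is counterclockwise, the cells that meet its closed disk form this disk with an open collar added. This is a polygon containing a vertex, and its border consists of the $|L(C)|$ sides opposite to the left pivots. In $G^\infty$ the border separates that vertex from infinitely many others, so $|L(C)|\ge4$. This proves the first two assertions.

For the same reason, a polygon with a border of length at most three contains no vertex, so it is a face by~\eqref{eq:euler}. Thus no edge of a non-empty quadrangle has both ends on the border, as it would cut the quadrangle into two faces. It follows that a curve running counterclockwise just inside the border visits no face twice. It defines a ring, with one left pivot for each side of the border. This ring is unique, since it must cross the edges that contain the spokes.
\end{proof}

Note that the spokes of the quadrangle are the halves of the crossed edges that lie on the right of the ring. After crossing such an edge, the ring is in the face on the right of the spoke.

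We also need to pass from $D$ to $G^*$. Consider a directed path or cycle of $D$, other than the 3-cycle inside a face of $G$. Cut it into maximal \emph{runs} of consecutive arcs lying in the same face of $G$. Each run uses at least two of the three sides of its face, so different runs lie in different faces. The runs therefore define a path or cycle of $G^*$. A run of one arc is a left pivot. A run of two arcs gives a right pivot, which is the third angle of the face.

\section{Characterization of balanced weightings}
\label{sec:char}

\subsection{Turning of closed curves}

We work on the flat torus $\R^2/\Z^2$ and measure rotations counterclockwise, taking the right angle as unit. The \emph{turning} $\rho$ of a smooth regular closed curve is the total rotation of its tangent. The following is classical~\cite{Hop,Rei}.

\begin{lemma}\label{lem:turning}
A simple closed curve has turning $4$ if it bounds a disk on its left, $-4$ if it bounds a disk on its right, and $0$ if it is non-contractible.
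\end{lemma}

\begin{proof}
A contractible curve lifts to a simple closed plane curve, for which this is Hopf's theorem. A non-contractible one lifts to an injective curve $f:\R\to\R^2$ such that $f(s+1)-f(s)$ is constant. For $0<r\le1$, the direction of $f(s+r)-f(s)$ is a 1-periodic function of $s$. Its total rotation does not depend on $r$, by continuity. It is $0$ for $r=1$ and tends to the turning as $r\to0$.
\end{proof}

For a dual cycle $C$, we write $\rho(C)\in\{4,-4,0\}$ for the value given by this lemma.

Draw $G$ with smooth edges that leave each vertex in distinct directions. By twisting a small disk around the midpoint of each edge, make the tangent horizontal there. Let $\kappa(h)$ be the rotation of the tangent along the half-edge $h$, from its vertex to the midpoint. If the angle $c$ goes counterclockwise from $g$ to $h$ and has size $\varphi(c)$ in the drawing, put
\[
\omega(c)=\varphi(c)+\kappa(h)-\kappa(g).
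\]
This rotation takes the direction of $g$ at its midpoint to that of $h$, so it is an even integer.

\begin{lemma}\label{lem:omega}
The function $\omega$ is a balanced weighting, and $\omega(L(C))-\omega(R(C))=\rho(C)$ for every dual cycle $C$.
\end{lemma}

\begin{proof}
Around a vertex the terms $\kappa$ cancel, so the sum is $4$. Let $W$ be a closed walk of length $k$, let $W'$ be a smooth curve running just to its left, and let $\Lambda$ be the list of angles swept by $W'$. Suppose that $W$ reaches a vertex through the half-edge $g$ and leaves through $h$, with a sector of size $\varphi$ on its left. Between the two midpoints, $W'$ turns by $-\kappa(g)+(2-\varphi)+\kappa(h)$. This is $2$ minus the sum of $\omega$ over the sector. Hence
\[
\rho(W')=2k-\omega(\Lambda).
\]
We apply this formula and Lemma~\ref{lem:turning} in three cases where $W'$ is simple.
\begin{itemize}
\item If $W$ goes counterclockwise around a face, then $\omega(\Lambda)=6-4=2$. So $\omega$ is a weighting.
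\item If $W$ is a non-contractible cycle, then $\omega(\Lambda)=2k$, which is half of the weight at its vertices. So $\omega$ is balanced.
\item If $C$ is a dual cycle with $k\ge1$ left pivots, let $W$ consist of the sides opposite to them, so that $W'$ runs parallel to $C$. Then $\Lambda$ consists of the right pivots and of the two other angles of each face with a left pivot. So $\omega(\Lambda)=\omega(R(C))+2k-\omega(L(C))$, which gives the identity.
\end{itemize}
If $C$ has no left pivot, both sides of the identity equal $-4$.
\end{proof}

\subsection{Potentials}

A \emph{potential} is an integer function $p$ on the edges of $G$. For an arc $c$ of $D$ from $e$ to $e'$, put $dp(c)=p(e')-p(e)$.

\begin{lemma}\label{lem:potential}
The balanced weightings are exactly the functions $\omega+dp$. A weighting is balanced as soon as some non-contractible cycles that generate the homology of the torus are balanced. Every balanced weighting $\alpha$ and every dual cycle $C$ satisfy
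\begin{equation}\label{eq:pivots}
\alpha(L(C))-\alpha(R(C))=\rho(C).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $dp$ along a closed walk of $D$ is zero, where arcs used backward count negatively. The angles at a vertex form such a walk. So do the angles of a face, the right angles of a cycle of $G$, and the pivots of a dual cycle with the right ones used backward. Thus $\omega+dp$ inherits all the properties of Lemma~\ref{lem:omega}.

Conversely, let $\alpha$ be a weighting for which some generating non-contractible cycles are balanced. Then $\alpha-\omega$ sums to zero around every face of $D$. It also sums to zero along the right angles of each of these cycles, which form a walk homotopic to the cycle. So it sums to zero along every closed walk of $D$, and it has the form $dp$.
\end{proof}

\section{The canonical 4-orientation}
\label{sec:canonical}

\subsection{Existence by shortest paths}

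Give each arc $c$ of $D$ the \emph{cost} $1-\omega(c)$.

\begin{lemma}\label{lem:cost}
No directed cycle of $D$ has negative cost.
\end{lemma}

\begin{proof}
The 3-cycle inside a face costs $1$. Any other directed cycle defines a dual cycle $C$, as in Section~\ref{sec:rings}. A run with left pivot $c$ costs $1-\omega(c)$, and a run with right pivot $c$ costs $2-(2-\omega(c))=\omega(c)$. By Lemma~\ref{lem:omega}, the total is $|L(C)|-\rho(C)$. If $C$ is counterclockwise, this is non-negative by Lemma~\ref{lem:ring}. Otherwise $\rho(C)\le0$.
\end{proof}

In a 4-orientation, the arcs of weight $1$ are called \emph{tight}.

\begin{definition}[Canonical 4-orientation]
A balanced 4-orientation is \emph{canonical for} an edge $e_0$ if every node of $D$ can be reached from $e_0$ by a directed path of tight arcs.
\end{definition}

\begin{theorem}\label{th:existence}
The toroidal triangulations that have a balanced transversal structure are exactly the essentially 4-connected ones. In such a triangulation, every edge $e_0$ has a unique canonical 4-orientation.
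\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:e4c}. Let $G$ be essentially 4-connected. By Lemma~\ref{lem:cost}, we can define $p(e)$ as the minimum cost of a directed walk from $e_0$ to $e$. Then $dp\le1-\omega$, with equality along walks of minimum cost. So the balanced weighting $\alpha=\omega+dp$ is a 4-orientation, and it is canonical for $e_0$.

Label a half of the edge $e$ by $p(e)$ if it points east at the midpoint, and by $p(e)+2$ if it points west. Modulo $4$, the label increases by $\omega(c)+dp(c)=\alpha(c)$ across each angle $c$. This is a balanced transversal structure.

Let $\alpha'$ also be canonical for $e_0$. By Lemma~\ref{lem:potential}, $\alpha'=\alpha+dq$ with $q(e_0)=0$. The function $q$ does not increase along the tight arcs of $\alpha$, so $q\le0$. By symmetry $q\ge0$, and $\alpha'=\alpha$.
\end{proof}

The distributive lattice of~\cite{BL} is also visible here, although we do not need it. The balanced 4-orientations correspond to the potentials with $p(e_0)=0$ and $dp\le1-\omega$, and this set is closed under pointwise minimum and maximum. The distance is the largest such potential. With the conventions of~\cite{BL}, it gives the minimal orientation.

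\subsection{Sealed quadrangles}

Fix a balanced 4-orientation. In each face $t$, the two tight arcs form a directed path through the three sides, which we call the \emph{first}, \emph{second} and \emph{third} side of $t$ in this order. The \emph{gate} of $t$ is the half-edge $h$ such that $c(h)$ is the angle of weight $0$ of $t$. It is the half of the first side that has $t$ on its right. The \emph{parent} $\pa(t)$ is the face across the first side.

A path or cycle of $G^*$ is \emph{increasing} if it leaves each face by a later side than the one by which it entered. Equivalently, its left pivots have weight $1$ and its right pivots have weight $0$. A quadrangle is \emph{sealed} if all its spokes are gates.

\begin{lemma}\label{lem:sealed}
The increasing dual cycles are exactly the rings. The cycles of the function $\pa$ are in bijection with the sealed quadrangles, in such a way that the gates of the faces of a cycle are the spokes of its quadrangle.
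\end{lemma}

\begin{proof}
By~\eqref{eq:pivots}, $C$ is increasing if and only if $|L(C)|=\rho(C)$. The common value cannot be $0$, since $L(C)=\emptyset$ implies $\rho(C)=-4$. So it is $4$, which proves the first assertion.

A cycle of $\pa$ that goes back and forth across one edge amounts to an edge whose two halves are gates, that is, to a sealed empty quadrangle. Any other cycle of $\pa$, read backward, is a dual cycle that enters each face by its first side. It is increasing, so it is a ring. Finally, a ring enters each face by its first side exactly when its quadrangle is sealed.
\end{proof}

\begin{lemma}\label{lem:maximal}
Every edge $e_0$ lies in a unique maximal quadrangle $Q$. In the canonical 4-orientation for $e_0$, the quadrangle $Q$ is sealed, and every sealed quadrangle contains $e_0$ and is contained in $Q$.
\end{lemma}

\begin{proof}
If an arc $c(h)$ goes from an edge outside a quadrangle to an edge inside it, then $h$ is a spoke. So no tight arc enters a sealed quadrangle, which must therefore contain $e_0$.

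Two distinct sealed quadrangles are nested. This is clear if one is empty, since it then consists of $e_0$ and its two faces. Otherwise their rings are distinct cycles of $\pa$, hence disjoint curves, and their disks are nested or disjoint. The disks cannot be disjoint, as $e_0$ meets both and is not crossed by both rings.

It remains to show that a maximal quadrangle $Q$ containing $e_0$ is sealed. The function $\pa$ has a cycle, so some sealed quadrangle exists. If $Q$ is empty, it lies in that quadrangle, hence equals it. So let $Q$ be non-empty, with ring $C$. Recall that each of the four faces with a left pivot of $C$ has one side outside $Q$, and that the other faces of $Q$ have none.

Suppose that $Q$ is not sealed. Since $C$ is increasing, it enters some face $t$ by the second side and leaves by the third. This pivot is on the left, so the first side $b$ of $t$ is outside $Q$. Take a tight path from $e_0$ to $b$. Its last arc that starts at an edge of $Q$ lies in a face $t'$ of $C$, and ends at the side $b'$ of $t'$ that is outside $Q$. This arc and the left pivot in $t'$ are both tight, so $b'$ is the third side of $t'$. In particular $t'\ne t$.

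The rest of the path, which may be empty, uses only angles of faces outside $Q$. It defines an increasing path of $G^*$ that leaves $t'$ through $b'$ and enters $t$ through $b$. Complete it by following $C$ from $t$ to $t'$. The resulting dual cycle $C'$ enters $t$ by the first side and leaves $t'$ by the third, so it is increasing, hence a ring. The open disk of $C$ avoids $C'$ and lies on the left of their common part, so it lies in the disk of $C'$. Thus the quadrangle of $C'$ contains both $Q$ and $b$, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem:root}
Let $h_0$ be a half of an edge $e_0$, let $t_0$ be the face on its right, and take the canonical 4-orientation for $e_0$. Then $h_0$ is a spoke of a maximal quadrangle if and only if $h_0$ is the gate of $t_0$ and iterating $\pa$ leads every face to $t_0$.
\end{lemma}

\begin{proof}
$(\Longrightarrow)$ By Lemma~\ref{lem:maximal}, every sealed quadrangle contains $e_0$ but not the vertex of $h_0$, so it has $h_0$ as a spoke. By Lemma~\ref{lem:sealed}, $h_0$ is a gate and every cycle of $\pa$ contains $t_0$.

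$(\Longleftarrow)$ The maximal quadrangle containing $e_0$ is sealed. The corresponding cycle of $\pa$ contains $t_0$, so the gate $h_0$ is one of its spokes.
\end{proof}

\section{Bijection with unicellular maps}
\label{sec:bijection}

\subsection{Closing the stems}

We now allow maps to carry \emph{stems}, which are half-edges without an opposite half. They count in degrees and they delimit angles. Walk around the face of a unicellular map, keeping the face on the left, and write $\pl$ for each side of an edge and $\mi$ for each stem. This is the \emph{word} of the map, read from the starting angle. We add its letters as $\pm1$. A word is \emph{positive} if all its non-empty prefixes have positive sum.

Let $N$ be a toroidal unicellular map whose word has sum $3$, with a root half-edge $h_0$. We read its word from the \emph{root angle} $c(h_0)$. Suppose that the walk meets two sides $uv$, $vw$ and then a stem at $w$. We \emph{close} this stem by extending it to $u$, which cuts off a triangle on its left, and we continue in the face on its right. In the cyclic word, this replaces a factor $\pl\pl\mi$ by $\pl$. As the sum is positive, such a factor exists while a stem remains. The process therefore ends with a triangulation, the \emph{closure} of $N$. We call $N$ \emph{safe} if the root angle is never cut off.

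In the other direction, take a toroidal triangulation, a half-edge $h_0$ with the face $t_0$ on its right, and a spanning tree of the dual directed toward $t_0$. For each face $t\ne t_0$, consider the edge crossed by the tree on leaving $t$, and delete the half that has $t$ on its right. The faces merge into one disk, so the result is a unicellular map with stems. We call it an \emph{opening}. The next lemma is the usual postfix encoding of trees.

\begin{lemma}\label{lem:closure}
The following are equivalent: $N$ is safe; $N$ is an opening; the word of $N$ is positive. These properties do not depend on the order in which stems are closed, and the closure of an opening is the original triangulation.
\end{lemma}

\begin{proof}
Suppose that $N$ is safe for some order. Direct each triangle that is cut off toward the face on the right of its stem. That face is cut off later or is the last face, which contains $c(h_0)$. This defines a spanning tree whose opening is $N$.

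The word of an opening is described recursively. To a face $t\ne t_0$ attach the word $w_t=XY\mi$, where $X$ and $Y$ stand for the two sides of $t$ other than the one by which the tree leaves $t$. A side stands for $w_{t'}$ if the tree enters through it from a child $t'$, and for $\pl$ otherwise. The whole word is $XYZ$, formed in the same way from the three sides of $t_0$. By induction each $w_t$ is positive with sum $1$, so the whole word is positive. Moreover, the factors $\pl\pl\mi$ are exactly the words $w_t$ of the leaves, and closing one restores the face $t$. By induction, closing in any order restores the triangulation.

Finally, a positive word of sum $3$ starts with $\pl\pl$, so no factor $\pl\pl\mi$ straddles the root angle. Closing a stem preserves positivity. So a map with a positive word is safe for every order.
\end{proof}

\subsection{Bijection theorem}

We keep the notation of~\cite{BL}. Let $\mc T_r(n)$ be the set of essentially 4-connected toroidal triangulations with $n$ vertices, rooted at a spoke $h_0$ of a maximal quadrangle. Let $\mc M_{r,s,b}(n)$ be the set of toroidal unicellular maps with $n$ vertices, $n+1$ edges, $2n-1$ stems and a root half-edge $h_0$, that satisfy three conditions.
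\begin{itemize}
\item[(r)] The vertex of $h_0$ has degree $5$ and the others have degree $4$. Either $h_0$ is a stem, or deleting it leaves two components, one of them a tree.
\item[(s)] The map is safe.
\item[(b)] Each cycle has as many angles on its left as on its right, when the root angle is ignored.
\end{itemize}

\begin{theorem}\label{th:bijection}
The closure is a bijection from $\mc M_{r,s,b}(n)$ to $\mc T_r(n)$. Its inverse takes the canonical 4-orientation for the edge of $h_0$ and deletes all gates except $h_0$.
\end{theorem}

\begin{proof}
Write $e_0$ for the edge of $h_0$ and $t_0$ for the face on its right.

Let $(G,h_0)\in\mc T_r(n)$, with maximal quadrangle $Q$, and let $N$ be obtained by deleting the gates as stated. By Lemma~\ref{lem:root}, $h_0$ is the gate of $t_0$, and the steps $t\to\pa(t)$ for $t\ne t_0$ form a spanning tree of $G^*$. The map $N$ is its opening. So $N$ is unicellular, with $2n-1$ stems and $n+1$ edges, as $G$ has $2n$ faces and $3n$ edges. By Lemma~\ref{lem:closure}, it is safe and its closure is $G$.

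Four half-edges at each vertex are not gates, which gives the degrees. The spokes of $Q$ are gates by Lemma~\ref{lem:maximal}. So if $Q$ is empty, $h_0$ is a stem. Otherwise $e_0$ is the only edge of $N$ that crosses the ring of $Q$. The part of $N$ inside the ring is then a tree, since a unicellular map has no contractible cycle. This proves (r). Next, each angle of $N$ is a union of angles of $G$, namely $c(h)$ for one half-edge $h$ of $N$ and the angles $c(g)$ of the deleted gates $g$ that follow it. Thus
\begin{equation}\label{eq:angles}
\text{the root angle of $N$ has weight $0$, and its other angles have weight $1$.}
\end{equation}
Since the 4-orientation is balanced, (b) follows.

Conversely, let $N\in\mc M_{r,s,b}(n)$ and let $G$ be its closure. By Lemma~\ref{lem:closure}, $N$ is the opening of a spanning tree of $G^*$. Give $c(h)$ weight $0$ if $h$ is $h_0$ or a deleted half-edge, and weight $1$ otherwise. Each face has exactly one angle of weight $0$, and each vertex has four of weight $1$. This is a 4-orientation, so $G$ is essentially 4-connected by Lemma~\ref{lem:e4c}. Statement~\eqref{eq:angles} holds again, so the cycles of $N$ are balanced. They generate the homology, so the 4-orientation is balanced by Lemma~\ref{lem:potential}.

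The gates are $h_0$ and the deleted half-edges. Hence $\pa$ follows the spanning tree to $t_0$, whose first side is $e_0$. Tight arcs lead from the first side of any face to its other sides, and thus to the first sides of its children. So the 4-orientation is canonical for $e_0$. By Lemma~\ref{lem:root}, $(G,h_0)\in\mc T_r(n)$, and deleting the gates other than $h_0$ gives back $N$.
\end{proof}

\section{Counting the triangulations}
\label{sec:count}

Let $\mc T_h(n)$ be the set of essentially 4-connected toroidal triangulations with $n$ vertices and an arbitrary marked half-edge, and put $T_h(z)=\sum_n|\mc T_h(n)|z^n$. Let $A=1+zA^3$ be the generating function of ternary trees, counted by inner vertices. The trivial ternary tree is just a stem.

\subsection{Decomposition into a mobile and two trees}

A \emph{balanced mobile} is a toroidal unicellular map with stems in which every vertex has degree $4$ and every cycle has as many angles on its left as on its right. With $k$ vertices, it has $k+1$ edges and $2k-2$ stems, so its word has sum $4$. An angle is \emph{exposed} if the word read from it is positive. The cycle lemma~\cite{DM} states that a cyclic word in $\pm1$ with sum $d>0$ is positive from exactly $d$ positions. So there are four exposed angles. Let $M(z)$ count, by vertices, the balanced mobiles with a marked exposed angle.

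A \emph{quartic tree} is a plane tree with stems, with at least one vertex and with all degrees equal to $4$. Its word has sum $-4$. A stem $s$ is \emph{free} if, when the word is read so as to end with $s$, no suffix has positive sum. Free stems exist: read the word from any angle and take the letter at which the partial sum is smallest.

\begin{lemma}\label{lem:decomposition}
We have $T_h(z)=A(z)^2M(z)$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{th:bijection}, every map in $\mc M_{r,s,b}(n)$ is built as follows. Insert $h_0$ in an angle of a balanced mobile $U$, and either leave it as a stem or join it to a stem $s$ of a quartic tree $T$. Any map built in this way satisfies (r) and (b). Its word is $u\mi$ or $u\pl w\pl$ respectively, where $u$ is the word of $U$ from the chosen angle and $w\mi$ is the word of $T$ ending with $s$. Positivity means that $u$ is positive and, in the second case, that all prefixes of $w$ have sum at least $-4$. So the map is safe exactly when the angle is exposed and $s$, if present, is free.

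Now let $Q$ be a non-empty maximal quadrangle of an essentially 4-connected triangulation $G$. Its ring is increasing, so the edges that the ring crosses can be reached from one another along tight arcs. They therefore have the same canonical 4-orientation. Hence $U$ and $T$ do not depend on which spoke of $Q$ is the root. The edges in $Q$ correspond to the edges and stems of $T$.

We claim that the free stems of $T$ are exactly the half-edges opposite to the spokes. These are free by the first paragraph. Any other stem $s$ is opposite to the gate of a face $t$ strictly inside the ring. The descendants of $t$ are also strictly inside, because $\pa$ maps the ring to itself. So the word $w_t$ from the proof of Lemma~\ref{lem:closure} is a factor of the word of $T$. It ends with $s$ and has sum $1$, so $s$ is not free.

Finally, let $(G,h)\in\mc T_h(n)$, and let $Q$ be the unique maximal quadrangle containing $h$. If $Q$ is empty, then $h$ is a spoke, and Theorem~\ref{th:bijection} shows that such pairs are counted by $M$. Otherwise $h$ marks an edge or stem of $T$ with a direction. Choose a free stem of $T$ by a fixed rule that depends only on the marked tree, and root $G$ at the opposite spoke. This marks an exposed angle of $U$. Conversely, any marked mobile and any marked quartic tree can be joined through the chosen free stem, and the closure gives back the unique corresponding pair $(G,h)$. Cutting the tree at its mark gives an ordered pair of ternary trees, not both trivial. So these pairs $(G,h)$ are counted by $(A^2-1)M$.
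\end{proof}

\subsection{Enumeration of balanced mobiles}

\begin{lemma}\label{lem:mobiles}
With $x=zA^2$, we have
\[
A^2M=S(x),\qquad\text{where}\quad S(x)=\frac{x(1-x)}{(1+x)(1-3x)^2}.
\]
\end{lemma}

\begin{proof}
The cycles of a toroidal unicellular map form either two closed paths crossing at one vertex (a \emph{square}), or three paths between two vertices, in the same counterclockwise order at both ends (a \emph{hexagon}). In a mobile, every other half-edge at a vertex of these paths carries a ternary tree. So each inner vertex of a path contributes a factor $x$. It has $1$, $2$ or $3$ angles on the right of the path. The \emph{deviation} of a directed path is the sum, over its inner vertices, of this number minus $2$.

The series $P_i$ of paths with deviation $i$ are determined by
\begin{equation}\label{eq:paths}
P_i=\delta_{i,0}+x(P_{i-1}+P_i+P_{i+1}).
\end{equation}
Substitution shows that $P_i=P_0Y^{|i|}$, where
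\[
Y=x(1+Y+Y^2),\qquad P_0=\frac1{1-x-2xY}=\frac{1+Y+Y^2}{1-Y^2}.
\]
The equation for $Y$ also gives $P_0^{-2}=(1+x)(1-3x)$.

We can mark a square at one of the four half-edges of the crossing vertex instead of one of its four exposed angles. It is balanced when both paths have deviation $0$. So squares contribute $zP_0^2$ to $M$.

In a hexagon, each of the two branch vertices has one half-edge off the paths. We mark one of these two half-edges instead of an exposed angle, and compensate by a factor $2$. Direct the paths away from the marked vertex, and number them counterclockwise from the mark. Let $d_1,d_2,d_3$ be their deviations. For $j<k$, follow path $j$ and return along path $k$. This cycle has $4-(k-j)$ angles on its right at the marked vertex. It has $k-j+\varepsilon$ at the other branch vertex, where $\varepsilon$ is $1$ if the fourth half-edge is on its right there, and $0$ otherwise. So it is balanced exactly when $d_k-d_j=\varepsilon$. The three positions of that half-edge give $(d_1,d_2,d_3)=(i-1,i,i)$, $(i,i,i)$ or $(i,i,i+1)$, with $i\in\Z$. So hexagons contribute $2z^2A^2\sum_iP_i^2(P_{i-1}+P_i+P_{i+1})$.

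Adding the two contributions and using~\eqref{eq:paths}, we get
\[
A^2M=x\Bigl(2\sum_{i\in\Z}P_i^3-P_0^2\Bigr)
=xP_0^2\Bigl(2P_0\,\frac{1+Y^3}{1-Y^3}-1\Bigr)
=xP_0^2\,\frac{1+Y^2}{(1-Y)^2}.
\]
Since $x(1+Y^2)=(1-x)Y$ and $x(1-Y)^2=(1-3x)Y$, this equals $S(x)$.
\end{proof}

\subsection{Enumeration theorem}

\begin{theorem}\label{th:count}
Essentially 4-connected toroidal triangulations with a marked half-edge are counted by
\[
T_h(z)=S(zA^2)=\frac{zA}{7zA^2-21zA+9z+1}=z+6z^2+40z^3+268z^4+\cdots.
\]
With $s_k=\bigl((4k+3)3^{k-1}+(-1)^{k-1}\bigr)/8$, the coefficients are
\[
|\mc T_h(n)|=\sum_{k=1}^n s_k\,\frac{2k}{3n-k}\binom{3n-k}{n-k}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:decomposition} and~\ref{lem:mobiles} give $T_h=S(x)$ with $x=zA^2$. From $A=1+xA$ we get $zA=x(1-x)$ and $z=x(1-x)^2$. Hence $7zA^2-21zA+9z+1=(1+x)(1-3x)^2$, which proves the first formula. Moreover,
\[
S(x)=\frac18\Bigl(\frac{1+x}{(1-3x)^2}-\frac1{1+x}\Bigr)=\sum_{k\ge1}s_kx^k.
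\]
Lagrange inversion gives $[z^m]A^r=\frac{r}{3m+r}\binom{3m+r}{m}$ for $r\ge1$, and the second formula follows.
\end{proof}

In~\cite{BL} the coefficients are written as a double sum. That form is the expansion of the product $A^2M$, with $[z^m]A^2=\frac1{m+1}\binom{3m+1}{m}$ and $[z^m]M=\sum_k s_k\,[z^{m-k}]A^{2k-2}$.

\section{Conclusion}

The proof rests on the inequality $|L(C)|\ge\rho(C)$ for dual cycles. The inequality gives the canonical orientation, and its equality cases, the rings, account for the maximal quadrangle in the rooting condition. As a by-product, the second sentence of condition (r) follows from the other conditions, since the second half of the proof of Theorem~\ref{th:bijection} does not use it. The flat metric enters only through the weighting $\omega$, which is built from a constant direction field. Surfaces of higher genus have no direction field without singularities, so extending the method to them would require a new idea.

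\end{document}
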